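\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Fc}{{\mathcal{F}}}
\newcommand{\Lc}{{\mathcal{L}}}
\newcommand{\Oc}{{\mathcal{O}}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\sm}{\mathrm{sm}}
\numberwithin{equation}{section}

\begin{document}

\title{The Classification of Determinantal Formulas for Resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the multihomogeneous matrices whose determinant is the resultant of $n+1\ge3$ forms of degrees at least two. They are exactly the known matrices built from Bezoutians and Sylvester maps. In particular, five quartics have no determinantal formula, and neither does any such system in seven or more variables. For a large class of projective varieties, we also show that every determinantal formula for the Chow form comes from a weakly Ulrich sheaf of rank one.
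\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $S=k[x_0,\dots,x_n]$. Forms $f_0,\dots,f_n\in S$ have a common zero in $\P^n$ precisely when their resultant vanishes. For $n=1$, Sylvester and B\'ezout wrote the resultant as a determinant. For larger $n$, the formulas of Cayley and Macaulay are quotients of determinants, and a single determinant is known only for a short list of degrees \cite{dd,gkz,wz}.

The search for more such formulas was one reason for studying Tate resolutions. Eisenbud and Schreyer \cite{es} used them to construct matrices for Chow forms, Khetan \cite{kh1,kh2} treated toric surfaces and threefolds, and Cox \cite{cox} described the maps for Veronese varieties by Bezoutians. It is known for which degrees line bundles on $\P^n$ produce a single determinant, but this leaves open whether some other construction does better. In this paper, we will show that none does.

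Let $X$ be a normal projective variety of dimension $n\ge2$, with very ample linear systems $V_i\subset H^0(X,L_i)$ for $0\le i\le n$. Set $V=V_0\oplus\cdots\oplus V_n$, and give $A=k[V]$ its $\Z^{n+1}$-grading. For $f\in V$, let $Z(f)\subset X$ be the scheme of common zeros. The $f$ with $Z(f)\ne\emptyset$ form an irreducible hypersurface $D\subset V$, whose reduced equation is the resultant $\Res\in A$. We consider two cases:
\begin{enumerate}
\item[(I)] $X=\P^n$ and $V_i=S_{d_i}$, where $d_0\ge d_1\ge\cdots\ge d_n\ge2$. Here $\Res$ is the classical resultant.
\item[(II)] $X\subset\P^{n+c}$ is nondegenerate of codimension $c\ge6$, is cut out as a scheme by quadrics, and contains no linear space of dimension $n-1$. Each $V_i$ is the space of linear forms, so $\Res$ is the Chow form of $X$.
\end{enumerate}
Every sufficiently high Veronese re-embedding of $X$ satisfies (II), by \cite{mumford}.

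\begin{definition}\label{formula}
A \emph{determinantal formula} is a square matrix $\Phi$ over $A$ such that:
\begin{enumerate}
\item $\det\Phi$ is a nonzero constant times $\Res$.
\item $\Phi$ is \emph{graded}: there are $a_s,b_r\in\Z^{n+1}$ such that the entry $\Phi_{rs}$ is homogeneous of degree $a_s-b_r$.
\item $\Phi$ has at least two rows, and no entry is a nonzero constant.
\end{enumerate}
Two formulas are \emph{equivalent} if they differ by invertible graded row and column operations.
\end{definition}

\begin{remark}
Here are some comments on this definition.
\begin{enumerate}
\item There is no bound on the size of $\Phi$ or on the degrees of its entries, and no equivariance is assumed. The Sylvester, B\'ezout, hybrid and Pl\"ucker coordinate matrices of \cite{dd,es,gkz,kh1,kh2,wz} are all graded.
\item A nonzero constant entry of a graded matrix can be eliminated together with its row and column. So condition (3) only discards the matrices that reduce to the $1\times1$ matrix $(\Res)$.
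\item Some conditions are needed, since every polynomial is the determinant of a matrix of variables and constants. Kaltofen and Koiran \cite{kk} turn quotients of determinants, such as Macaulay's, into matrices of that kind.
\end{enumerate}
\end{remark}

We next recall where the known formulas come from. The incidence variety
\[
I=\{(f,p)\in V\times X: p\in Z(f)\}
\]
is a vector bundle $\pi:I\to X$. For a coherent sheaf $\Fc$ on $X$, the \emph{Weyman complex} $W_\bullet$ is the minimal complex of graded free $A$-modules representing $R\Gamma(I,\pi^*\Fc)$; see \cite{es,gkz,weyman}. The Koszul resolution of $\Oc_I$ gives its terms:
\begin{equation}\label{weyman}
W_t=\bigoplus_{|J|-i=t}H^i(X,\Fc\otimes L_J^{-1})\otimes_kA(-1_J).
\end{equation}
Here $J\subset\{0,\dots,n\}$, $L_J=\bigotimes_{j\in J}L_j$, and $1_J\in\Z^{n+1}$ is the characteristic vector of $J$. Following \cite{es}, we call $\Fc$ \emph{weakly Ulrich} if $W_t=0$ for $t\ne0,1$. In this case, let $\Phi_\Fc$ be the matrix of $W_1\to W_0$.

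In case (I), the matrices are explicit. Set
\[
\rho=\sum_{i=0}^n(d_i-1),\qquad \mu=d_{n-1}+d_n.
\]
The \emph{Bezoutian} of $f_0,\dots,f_n$ is the determinant of the matrix with entries
\[
\frac{f_i(y_0,\dots,y_{j-1},x_j,\dots,x_n)-f_i(y_0,\dots,y_j,x_{j+1},\dots,x_n)}{x_j-y_j}.
\]
Its piece of bidegree $(\ell,\rho-\ell)$ is a map $B_\ell:S_{\rho-\ell}^*\to S_\ell$. Let $\Syl_\ell:\bigoplus_iS_{\ell-d_i}\to S_\ell$ send $(g_i)$ to $\sum_ig_if_i$, and define
\[
\Phi_\ell=\begin{pmatrix}B_\ell&\Syl_\ell\\ \Syl_{\rho-\ell}^*&0\end{pmatrix}:\
S_{\rho-\ell}^*\oplus\bigoplus_iS_{\ell-d_i}\longrightarrow S_\ell\oplus\bigoplus_iS_{\rho-\ell-d_i}^*.
\]
When $\rho-\mu<\ell<\mu$, this matrix is square with determinant $\pm\Res$, by work of Jouanolou \cite{jou} and D'Andrea and Dickenstein \cite[Thm.~3.2]{dd}. For equal degrees, its blocks are the maps in the Tate resolution of \cite{cox}.

Our main result is a converse to these constructions. The closest earlier converse that we know is due to Kummer and Shamovich \cite{ks}, who showed that admissible determinantal representations correspond to Ulrich sheaves. Those are linear in the Pl\"ucker coordinates, and a condition on their kernels along $X$ is part of their definition. Here we assume nothing about kernels, and most of the proof consists of ruling out matrices whose cokernels do not come from $X$.

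\begin{theorem}\label{main}
In cases {\rm(I)} and {\rm(II)}, the map $\Fc\mapsto\Phi_\Fc$ is a bijection from isomorphism classes of reflexive weakly Ulrich sheaves of rank one on $X$ to equivalence classes of determinantal formulas.
\end{theorem}

\begin{theorem}\label{classical}
Let $n\ge2$ and $d_0\ge\cdots\ge d_n\ge2$. Every determinantal formula for the resultant of forms of these degrees is equivalent to exactly one of the matrices
\[
\Phi_\ell,\qquad \rho-\mu<\ell<\mu.
\]
In particular, a determinantal formula exists if and only if
\[
(d_0-1)+\cdots+(d_{n-2}-1)\le d_{n-1}+d_n.
\]
\end{theorem}

\section{Products of Linear Forms}

When $f_1,\dots,f_n$ are generic, $\Res$ factors into linear forms in $f_0$, and the Galois group permutes the factors in all possible ways. We begin with three lemmas about determinants of this kind. Studying a matrix through its kernel and cokernel is standard; see \cite{beauville}, and \cite{kv} for singular hypersurfaces. The new step is a descent that lowers the dimension by two while making the degrees of the entries much smaller.

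A vector over a factorial ring is \emph{primitive} if its entries have no common factor. Let $P$ be a polynomial or power series ring over a field, let $x,y$ be two of its variables, and let $\Phi$ be a square matrix over $P$ with $\det\Phi=xyT$ and $T\notin(x,y)$. Differentiating the determinant gives
\begin{equation}\label{jacobi}
yT\equiv\operatorname{tr}(\adj\Phi\cdot\partial_x\Phi)\pmod x.
\end{equation}
Thus $\adj\Phi$ has rank one modulo $x$, and the greatest common divisor of its entries divides $yT$. If this divisor is a unit, then modulo $x$ the adjugate is a primitive column times a primitive row.

\begin{lemma}\label{branches}
In this situation, suppose that $\adj\Phi\not\equiv0\pmod{(x,y)}$ and that
\[
\adj\Phi\equiv u_1v_1\pmod x,\qquad \adj\Phi\equiv u_2v_2\pmod y,
\]
with primitive columns $u_i$ and primitive rows $v_i$. Then in $P/(x,y)$ we have
\[
u_1=\delta\alpha u,\qquad u_2=\delta\beta u,\qquad v_1=\epsilon\beta v,\qquad v_2=\epsilon\alpha v,
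\]
where $u,v$ are primitive, $\alpha,\beta$ are coprime, $\delta$ and $\epsilon$ divide $T$, and $T\in(\delta\alpha,\epsilon\beta)$.
\end{lemma}

\begin{proof}
Modulo $(x,y)$ we have $u_1v_1=u_2v_2\ne0$. So $u_1,u_2$ are multiples of one primitive column $u$, and $v_1,v_2$ are multiples of one primitive row $v$. Write the multipliers of $u$ as $\delta\alpha$ and $\delta\beta$ with $\alpha,\beta$ coprime. The multipliers of $v$ then have the form $\epsilon\beta$ and $\epsilon\alpha$.

Regard $P/(x,y)$ as a subring of $P$. Since $\beta u_1$ and $\alpha u_2$ agree modulo $(x,y)$, some column $U$ over $P$ reduces to $\beta u_1$ modulo $x$ and to $\alpha u_2$ modulo $y$. Then $\Phi U=xyw$ for a column $w$, and multiplying by the adjugate gives $\adj\Phi\cdot w=TU$. Modulo $x$, this says $v_1w=T\beta$. Reducing further modulo $y$ gives $\epsilon\,vw=T$. Hence $\epsilon$ divides $T$, and by transposition so does $\delta$.

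Finally, write $u_1=\delta\alpha u+yu'$ and $v_1=\epsilon\beta v+yv'$ in $P/(x)$. By \eqref{jacobi} we have $yT=v_1(\partial_x\Phi)u_1$. Comparing coefficients of $y$ shows that $T\in(\delta\alpha,\epsilon\beta)$ modulo $(x,y)$.
\end{proof}

Now let $P$ be a standard graded polynomial ring over a field $K$ of characteristic zero.

\begin{definition}
A form $F\in P$ is \emph{uniform of type} $(N,c)$, where $N>c\ge1$, if it factors over $\overline K$ into linear forms $h_1\cdots h_N$ such that any $c+1$ of the $h_i$ are linearly independent, and the Galois group of $K$ induces all permutations of the hyperplanes $H_i=\{h_i=0\}$.
\end{definition}

We write $H_{ij}$ and $H_{ijl}$ for intersections of two and three distinct hyperplanes. Let $K_{ij}$ be the fixed field of the stabilizer of $i$ and $j$, and let $F_{ij}$ be the restriction of $F/h_ih_j$ to $H_{ij}$. If $c\ge3$, then after scaling, $F_{ij}$ is uniform of type $(N-2,c-2)$ over $K_{ij}$.

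\begin{lemma}\label{descent}
Let $F$ be uniform of type $(N,c)$ with $c\ge3$. Let $\Phi$ be a graded square matrix over $P$ of size at least two, with $\Phi(0)=0$ and $\det\Phi=F$. Suppose that $\Phi$ has corank one at the generic point of $H_{12}$. Then there are coprime forms $\alpha,\beta$ on $H_{12}$, defined over $K_{12}$ and of the same degree $a\ge1$, such that
\[
F_{12}\in(\alpha,\beta),\qquad 4a\le N-1,\qquad a(N-1)\le eE.
\]
Here $e$ and $E$ are the smallest and largest degrees of the entries of a primitive vector spanning the kernel of $\Phi$ on $H_1$.
\end{lemma}

\begin{proof}
We work over $\overline K$. By Galois symmetry, $\adj\Phi$ is nonzero on every $H_{ij}$. So \eqref{jacobi} shows that on $H_i$ we have $\adj\Phi=u_iv_i$ with $u_i,v_i$ primitive. The Galois group permutes the $u_i$ up to scalars, and likewise the $v_i$. Thus, whether a given entry of $u_i$ or $v_i$ vanishes on $H_i$, $H_{ij}$ or $H_{ijl}$ does not depend on $i,j,l$.

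No entry vanishes on $H_i$. For if the $r$th entry of every $v_i$ were zero, then the $r$th column of $\adj\Phi$ would be $Fw$ for some $w$. Then $\Phi w$ would be a standard basis vector, contrary to $\Phi(0)=0$. The same argument applies to $u_i$. Counting linear factors now shows the following:
\begin{equation}\label{vanish}
\begin{aligned}
&\text{an entry that vanishes on $H_{ij}$ has degree at least $N-1$,}\\
&\text{an entry that vanishes on $H_{ijl}$ has degree at least $N-2$.}
\end{aligned}
\end{equation}

Let $e',E'$ be the smallest and largest degrees of the entries of $v_1$. When $\Phi_{rs}\ne0$, we have $\deg(u_1)_s+\deg(v_1)_r=N-\deg\Phi_{rs}\le N-1$. Every row and column of $\Phi$ has a nonzero entry, so
\begin{equation}\label{degrees}
E+e'\le N-1,\qquad E'+e\le N-1.
\end{equation}
We will prove both $a(N-1)\le eE$ and $a(N-1)\le e'E'$, so we may transpose $\Phi$ and assume $e\le e'$. Since $N\ge4$, we get $e\le(N-1)/2<N-2$. By \eqref{vanish}, $u_i$ is nonzero on $H_{ijl}$.

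Apply Lemma~\ref{branches} with $x=h_i$, $y=h_j$ and $T=F_{ij}$, and write $\alpha_{ij},\beta_{ij}$ for the resulting forms. They have a common degree $a$, independent of $i$ and $j$, because corresponding entries of $u_i$ and $u_j$ have the same degree. Up to scalars, the forms $\alpha_{ij},\beta_{ij},\delta,\epsilon$ are fixed by the stabilizer of $i$ and $j$, so we can choose them over $K_{ij}$. This stabilizer permutes the factors of $F_{ij}$ transitively. Hence each of $\delta,\epsilon$ is either constant or a scalar multiple of $F_{ij}$. Since $u_i$ is nonzero on $H_{ijl}$, $\delta$ is constant.

We claim that $a\ge1$. Otherwise $u_i=\lambda_{ij}u_j$ on $H_{ij}$ for constants $\lambda_{ij}$. Restricting to $H_{ijl}$ gives $\lambda_{ij}\lambda_{jl}=\lambda_{il}$, so after rescaling we have $\lambda_{ij}=1$. There is then a column $U$ over $\overline K\otimes_K P$ that restricts to $u_i$ on every $H_i$. Indeed, if $U$ works for $H_1,\dots,H_{t-1}$, then $U-u_t$ is divisible on $H_t$ by $h_1\cdots h_{t-1}$, and we can correct $U$ by a multiple of this product. Now $\Phi U=Fw$ for some $w$, so $U=\adj\Phi\cdot w$ and $v_iw=1$ on $H_i$. Hence $v_i(0)\ne0$. In particular $v_i$ is nonzero on $H_{ijl}$, and the transposed argument gives $u_i(0)\ne0$. So $\adj\Phi(0)\ne0$, which is impossible for a matrix of size at least two that vanishes at $0$.

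It follows that $e\ge a\ge1$, so $e'\le N-2$ by \eqref{degrees}. By \eqref{vanish}, an entry of $v_i$ of degree $e'$ is nonzero on $H_{ij}$. It is divisible there by $\epsilon\beta_{ij}$, so $\deg\epsilon\le N-3$ and $\epsilon$ is constant. Lemma~\ref{branches} now gives $F_{ij}\in(\alpha_{ij},\beta_{ij})$.

It remains to bound $a$. Inside $H_1$, the entries of $u_1$ vanish on the $N-1$ complete intersections $\{h_j=\alpha_{1j}=0\}$. Each has codimension two and degree $a$. No two share a component, since $u_1$ is nonzero on $H_{1jl}$. As $u_1$ is primitive, the ideal of its entries contains coprime forms of degrees $e$ and $E$. B\'ezout's theorem gives $a(N-1)\le eE$. The entries of $v_1$ vanish on the schemes $\{h_j=\beta_{1j}=0\}$, which share no component because $u_j$ is nonzero on $H_{1jl}$. So $a(N-1)\le e'E'$ as well. Combining these with \eqref{degrees}, we obtain
\[
a^2(N-1)^2\le e(N-1-e)\cdot e'(N-1-e')\le(N-1)^4/16.\qedhere
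\]
\end{proof}

The relation $F_{12}\in(\alpha,\beta)$ expresses $F_{12}$ as a $2\times2$ determinant, so the lemma can be applied again.

\begin{lemma}\label{arrangement}
Under the hypotheses of Lemma~\ref{descent}, we have $N>2^{2^{\lfloor c/2\rfloor}}$.
\end{lemma}

\begin{proof}
If $c=3$, then $N\ge4a+1\ge5$. So assume $c\ge4$.

Let $G$ be uniform of type $(N',c')$ with $c'\ge2$. A \emph{pencil} for $G$ will mean a pair of coprime forms $\alpha,\beta$ over the ground field, of the same degree $a\ge1$, such that $G\in(\alpha,\beta)$ and the \emph{ratio} $a/(N'+1)$ is at most $1/4$. Lemma~\ref{descent} gives a pencil for $F_{12}$.

Suppose that $G$ has a pencil, and now let $H_i$ denote the hyperplanes of $G$. Since $a<N'-1$, symmetry shows that $\alpha$ does not vanish on any $H_{ij}$. The scheme $\{\alpha=\beta=0\}$ has codimension two and lies in $\bigcup_iH_i$. It therefore has a component in one, hence in every, $H_i$. These components are distinct, so
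\begin{equation}\label{terminal}
a^2\ge N'.
\end{equation}
We also see that $\alpha$ and $\beta$ have a common factor on $H_1$.

If $c'\ge3$, write $G$ as the determinant of a graded $2\times2$ matrix with first row $(\alpha,\beta)$. This matrix satisfies the hypotheses of Lemma~\ref{descent}. Its primitive kernel vector on $H_1$ is $(\beta,-\alpha)$ divided by the common factor, so its entries have degree at most $a-1$. Thus $G_{12}$ has a pencil of degree $a'$, with ratio
\[
\frac{a'}{N'-1}\le\Big(\frac{a-1}{N'-1}\Big)^2\le\Big(\frac a{N'+1}\Big)^2.
\]
The last inequality holds because $2a\le N'+1$.

Let $t=\lfloor c/2\rfloor-1$ and $\nu=2^{2^t}\ge4$. Starting from $F_{12}$ and repeating this step $t-1$ times, we reach a form of type $(N-2t,c-2t)$ with a pencil of ratio at most $1/\nu$. Its degree $a$ satisfies
\[
a^2\ge N-2t\ge\nu a-1
\]
by \eqref{terminal}. This forces $a\ge\nu$, and then $N\ge\nu^2+1$, as required.
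\end{proof}

\section{Proof of the Main Result}

We return to cases (I) and (II). Let $V'=V_1\oplus\cdots\oplus V_n$, viewed as the subspace $\{f_0=0\}$ of $V$, and let $K=k(V')$. Let $\Gamma$ be the set of common zeros of the generic element $f'\in V'$. For distinct points $p,q$ of the smooth locus $X_\sm$, let $V_i(-p-q)$ be the space of sections in $V_i$ vanishing at both. We call the pair \emph{good} if, for every $i$, the base scheme of $V_i(-p-q)$ is the reduced scheme $\{p,q\}$.

The first lemma contains all that we will use about the two cases.

\begin{lemma}\label{position}
The following hold.
\begin{enumerate}
\item As an element of $K[V_0]$, $\Res$ is uniform of type $(N,c)$ for some $c\ge3$ and $N\le2^{2^{\lfloor c/2\rfloor}}$. Any three points of $\Gamma$ impose independent conditions on each $V_i$.
\item For $j\ge1$, general sections $f_i$ with $i\ne0,j$ cut out a smooth irreducible curve $C\subset X_\sm$, and the restriction of $V_j$ to $C$ has dimension at least five.
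\item A general pair of points of $X$, or of any prime divisor on $X$, is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ is normal, Bertini's theorem shows that the curves in (2) are smooth, irreducible and contained in $X_\sm$. The monodromy group of the general hyperplane section of such a curve is the full symmetric group \cite[Ch.~III, \S1]{acgh}. So the Galois group of $K$ induces all permutations of $\Gamma$. The polynomial $\Res$ is irreducible in $K[V_0]$, and it vanishes exactly when $f_0$ vanishes at a point of $\Gamma$. Up to a scalar, it is therefore the product of the $N=|\Gamma|$ evaluation forms. Let $c+1$ be their rank. By symmetry, subsets of the same size have the same rank, so any $c+1$ of the forms are independent.

In case (I), $\Gamma$ is a complete intersection. Its Hilbert function shows that $c+1$ is the number of monomials $z_1^{m_1}\cdots z_n^{m_n}$ of degree at most $d_0$ with all $m_i<d_i$. Counting $1$, the pure powers and $z_1z_2$ gives
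\[
c\ge1+\sum_{i=1}^n(d_i-1)\ge3.
\]
Hence $N=d_1\cdots d_n\le2^{c-1}$, and $c-1\le2^{\lfloor c/2\rfloor}$. Next, $C$ is not a line, so it has five points with no three collinear. These impose independent conditions on forms of degree at least two, as do any three points of $\P^n$. Finally, every pair is good because $d_i\ge2$.

In case (II), $c$ is the codimension and $N$ is the degree of $X$. Since $X$ is a component of an intersection of $c$ quadrics, $N\le2^c$, and $c\le2^{\lfloor c/2\rfloor}$ for $c\ge6$. Any three points of $\Gamma$ are independent, and $C$ spans a $\P^{c+1}$. Because $X$ is cut out by quadrics, a pair $p,q$ is good unless the line through it lies in $X$. Suppose that this happens for general points $p,q$ of a prime divisor $Z$. Then $X$ contains the cone over $Z$ with vertex $p$. Since $Z$ is smooth at $p$ and is not linear, this cone has dimension $n$. So $X$ is a cone whose vertex is a smooth point, which makes $X$ linear, a contradiction. In particular, a general secant line of $X$ does not lie in $X$.
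\end{proof}

We also need the singularities of $D$ in codimension one. Let $\tau:I\to D$ be the projection. For $m=1,2$, let $D_m$ be the set of $f$ such that $Z(f)$ consists of $m$ reduced points of $X_\sm$. Then $D^\circ=D_1\cup D_2$ is open in $D$, and we set $I^\circ=\tau^{-1}(D^\circ)$. Finally, let
\[
I_2=\{(f,p,q):p,q\in Z(f),\ p\ne q\}.
\]
This is a vector bundle over the complement of the diagonal in $X\times X$, and it has dimension $\dim V-2$. Let $\Sigma\subset D$ be the closure of its image.

\begin{lemma}\label{singular}
The following hold.
\begin{enumerate}
\item $\Sigma$ is irreducible of codimension two in $V$, and $D_2$ is dense in $\Sigma$. The sets $I\setminus I^\circ$ and $D\setminus D^\circ$ have codimension at least two in $I$ and $D$.
\item The map $\tau:I^\circ\to D^\circ$ is the normalization, and it is an isomorphism over $D_1$. At $f\in D_2$ with $Z(f)=\{p,q\}$, there are formal coordinates on $V$ in which $\Res=xy$. The two branches are the germs of $I$ at $(f,p)$ and $(f,q)$, and their intersection is the germ of $I_2$ at $(f,p,q)$.
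\item For $e\ge1$, the set where $\dim Z(f)\ge e$ has codimension at least $2e+2$ in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p,q$ is a good pair, then $n+1$ general sections through $p$ and $q$ cut out exactly $\{p,q\}$. So a general point of $I_2$ maps to $D_2$, which gives the assertions about $\Sigma$. The pairs $(f,p)$ for which $p$ is singular on $X$, or $Z(f)$ is not reduced at $p$, have codimension at least two in $I$. This is because $X$ is normal and an $(n+1)\times n$ Jacobian matrix drops rank in codimension two. Every other point of $I\setminus I^\circ$ lies in the image of $I_2$, which is irreducible of codimension one and has its general point in $I^\circ$. This proves (1).

The map $\tau$ is proper, and over $D^\circ$ its fibers are finite and reduced and $I$ is smooth. So each point of $Z(f)$ gives a smooth branch of $D$. The tangent hyperplane to the branch for $p$ is defined by a nonzero linear combination of $f_0(p),\dots,f_n(p)$. Each $V_i$ separates points, so two branches are transversal. This proves (2).

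For (3), let $Y$ be a component of the set in question, and let $e'\ge e$ be the dimension of $Z(f)$ for general $f\in Y$. Fix one such $f$. Choose linear sections $X_1,X_2\subset X$ of codimension $e'$ with $Z(f)\cap X_1\cap X_2=\emptyset$. The same then holds on a dense open subset of $Y$, while every $Z(f)$ with $f\in Y$ meets both $X_1$ and $X_2$. So a general member of $Y$ has distinct zeros $p\in X_1$ and $q\in X_2$. Hence $\dim Y\le2(n-e')+\dim V-2(n+1)$.
\end{proof}

Note that $\Sigma$ meets the generic fiber of $V\to V'$ in the union of the spaces $H_{ij}$ belonging to the uniform form $\Res$. So $\Sigma$ dominates $V'$, contains the subspace $V'$, and has the same generic point as $H_{12}$.

Let $R=A/(\Res)$. The cokernel of a determinantal formula is a maximal Cohen--Macaulay $R$-module of rank one. In particular, it is the intersection of its localizations at the primes of height one. The next lemma is the heart of the proof.

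\begin{lemma}\label{corank}
Every determinantal formula has corank at least two along $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ has corank one at the generic point of $\Sigma$, and let $M$ be its cokernel. We will show that $M$ is cyclic, which contradicts condition (3) of Definition~\ref{formula}.

\emph{Step 1: a generator along $V'$.} View $\Phi$ over $K[V_0]$, graded by the degree in $f_0$. Eliminating the nonzero entries that lie in $K$ leaves a graded matrix that vanishes at the origin and has the same cokernel. By Lemmas~\ref{arrangement} and~\ref{position}(1), this matrix has size one. So $M$ is cyclic at the generic point of $V'$. Thus one of the standard generators of $M$, say the $r$th, generates $M$ at that point, and hence also at the generic point of $\Sigma$. Call this generator $\gamma$.

The module $M$ is invertible on $D_1$. Let $Y$ be the closure in $I$ of the divisor of zeros of $\gamma$ on $D_1$. Over $X_\sm$, we can write $Y=\operatorname{div}\sigma$, where $\sigma$ is a section of $\pi^*\Lc$ for a line bundle $\Lc$ on $X_\sm$. The divisor $Y$ is stable under scaling each $f_i$, and the units on $\pi^{-1}(X_\sm)$ are constant. So $\sigma$ is homogeneous in each $f_i$. Since $\tau(Y)$ does not contain $V'$, the section $\sigma$ does not vanish identically when $f_0=0$. Hence \emph{$\sigma$ does not depend on $f_0$}.

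\emph{Step 2: comparing the two branches.} On $I_2$, consider the rational section
\[
\varphi(f,p,q)=\sigma(f,p)/\sigma(f,q)
\]
of $\Lc\boxtimes\Lc^{-1}$. Neither numerator nor denominator is identically zero, since $\gamma$ generates $M$ generically along $\Sigma$. We claim that
\begin{equation}\label{regular}
\text{if $f\in D_2$, then $\varphi$ or $1/\varphi$ is regular at $(f,p,q)$.}
\end{equation}
Work in the completed local ring $P$ of $V$ at $f$, where $\det\Phi=xy$. The adjugate is nonzero modulo $(x,y)$, so \eqref{jacobi} shows that Lemma~\ref{branches} applies with $T=1$. The primitive row $v_1$ defines a map $M\otimes P/(x)\to P/(x)$. It is an isomorphism in codimension one, since the source is cyclic there. It sends $\gamma$ to $(v_1)_r$, which is therefore a local equation for $Y$ on the branch $x=0$. Likewise, $(v_2)_r$ is a local equation on the branch $y=0$. So $\varphi$ is a unit times $\beta/\alpha$. Since $1\in(\delta\alpha,\epsilon\beta)$, one of $\alpha,\beta$ is a unit. This proves \eqref{regular}.

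\emph{Step 3: $\varphi$ does not depend on $f$.} We know that $\varphi$ is independent of $f_0$ and is homogeneous of degree zero in each $f_j$. Fix $j\ge1$. Choose a general pair $p,q$ and general $f_i\in V_i(-p-q)$ for $i\ne0,j$. Equivalently, choose general $f_i$, cutting out a curve $C$, and then general points $p,q\in C$. On $V_j(-p-q)$, write $\varphi=g_1/g_2$ with coprime forms $g_1,g_2$ of the same degree.

If this degree is positive, then $\{g_1=g_2=0\}$ has codimension two. By Lemma~\ref{position}(2), the sections that vanish on $C$ have codimension at least three in $V_j(-p-q)$. So there is a common zero $f_j$ of $g_1,g_2$ that has only finitely many zeros on $C$. Since $p,q$ is good, a general $f_0\in V_0(-p-q)$ avoids the zeros other than $p,q$, and it vanishes simply on $C$ at $p$ and $q$. Then $f\in D_2$. By \eqref{regular}, either $g_1/g_2$ or $g_2/g_1$ is regular at $f_j$. This is impossible at a common zero of coprime forms.

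So $\varphi$ is independent of every $f_j$, and we can write $\varphi=\varphi(p,q)$.

\emph{Step 4: trivializing $\Lc$.} Let $p_1,p_2,p_3$ be distinct points of $\Gamma$. Each $\sigma(f',p_i)$ is nonzero, so
\begin{equation}\label{cocycle}
\varphi(p_1,p_2)\,\varphi(p_2,p_3)=\varphi(p_1,p_3).
\end{equation}
The tuples $(f',p_1,p_2,p_3)$ sweep out a variety of dimension $\dim V'$. By Lemma~\ref{position}(1), its general fiber over $X^3$ has dimension at most $\dim V'-3n$. So it dominates $X^3$, and \eqref{cocycle} holds identically. Fixing a general $p_3$, we obtain a rational section $\psi$ of $\Lc$ with
\[
\varphi(p,q)=\psi(p)/\psi(q).
\]
Suppose that a prime divisor $Z$ occurs in $\operatorname{div}\psi$. Since $n\ge2$, two general points $p,q\in Z$ are distinct. They form a good pair by Lemma~\ref{position}(3), so there is $f\in D_2$ with $Z(f)=\{p,q\}$. Both a zero and a pole of $\varphi$ pass through $(f,p,q)$, contrary to \eqref{regular}. Hence $\psi$ trivializes $\Lc$.

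\emph{Step 5: conclusion.} The function $\theta=\sigma/\psi$ has divisor $Y$ and does not depend on $f_0$. It takes the same value at all points of $\Gamma$, so $\theta\in K$. Since $\Sigma$ dominates $V'$, $\theta$ is a unit at the generic point of $\Sigma$. So $\gamma/\theta$ generates $M$ there, and by construction it also generates $M$ on $D_1$. By Lemma~\ref{singular}(1), this accounts for all primes of height one of $R$. Therefore $M=R\cdot\gamma/\theta$ is cyclic.
\end{proof}

For a reflexive sheaf $\Fc$ of rank one on $X$, set $M_\Fc=H^0(I,\pi^*\Fc)$. This is a finitely generated graded $R$-module of rank one.

\begin{lemma}\label{cm}
The module $M_\Fc$ is maximal Cohen--Macaulay over $R$ if and only if $\Fc$ is weakly Ulrich. In this case, $\Phi_\Fc$ is a determinantal formula with cokernel $M_\Fc$.
\end{lemma}

\begin{proof}
The homology of $W_\bullet$ in degree $-i$ is $H^i(I,\pi^*\Fc)$, and it vanishes in positive degrees. So if $\Fc$ is weakly Ulrich, then $W_1\to W_0$ is a minimal free resolution of $M_\Fc$ over $A$. Hence $M_\Fc$ is Cohen--Macaulay. Since it has rank one over $R$, the matrix $\Phi_\Fc$ is square and its determinant is a constant times $\Res$. It has at least two rows, because $M_\Fc$ needs two generators at a point of $D_2$.

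Conversely, suppose that $M_\Fc$ is maximal Cohen--Macaulay. Every $p\in X$ lies in some finite $Z(f)$, and $\tau$ is finite over a neighborhood of such an $f$. So $\pi^*\Fc$ is Cohen--Macaulay at $(f,p)$, and thus $\Fc$ is Cohen--Macaulay.

Let $Q$ be the cone of $M_\Fc\to R\Gamma(I,\pi^*\Fc)$, so that the cohomology of $Q$ consists of the $H^i(I,\pi^*\Fc)$ with $i\ge1$. Suppose that $Q\ne0$, and let $\mathfrak p\subset A$ be a minimal prime of its support. Let $h$ be the height of $\mathfrak p$, let $\kappa$ be its residue field, and let $e$ be the dimension of the fiber of $\tau$ over $\mathfrak p$. Then $e\ge1$, and $h\ge2e+2$ by Lemma~\ref{singular}(3).

The complex $W_\bullet\otimes\kappa$ computes the hypercohomology of the Koszul complex of $f_0,\dots,f_n$ on $\Fc\otimes_k\kappa$. These sections vanish in codimension at least $n-e$, and $\Fc$ is Cohen--Macaulay. So the Koszul homology vanishes above degree $e+1$, and the same is true of the homology of $W_\bullet\otimes\kappa$. Since $M_\Fc$ has projective dimension one, it follows that
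\[
\Tor^A_t(Q,\kappa)=0\qquad\text{for }t\ge e+2.
\]
On the other hand, $Q_{\mathfrak p}$ has cohomology of finite length, concentrated in degrees $1,\dots,e$. If $H^i$ is its lowest nonzero cohomology module, then
\[
\Tor^A_{h-i}(Q,\kappa)\simeq\Tor^{A_{\mathfrak p}}_h(H^i,\kappa)\ne0.
\]
This is a contradiction, since $h-i\ge e+2$. So $Q=0$. Thus $W_\bullet$ is the minimal free resolution of $M_\Fc$, and it has only the terms $W_0$ and $W_1$.
\end{proof}

We are ready for the two theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Phi$ be a determinantal formula with cokernel $M$. At the generic point of $\Sigma$, the hypersurface $D$ has a node, and $M$ is not free by Lemma~\ref{corank}. A torsion-free module of rank one over a node is either free or a module over the normalization \cite{bass}. All other points of codimension one of $D$ are smooth. Since $M$ is the intersection of its localizations at primes of height one, it is a module over the normalization of $R$, and as such it is reflexive of rank one.

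By Lemma~\ref{singular}, the restriction of $M$ to $D^\circ$ is therefore the direct image of a line bundle on $I^\circ$. The complement of $I^\circ$ has codimension at least two, and $I$ is a vector bundle over $X$. So $\operatorname{Cl}(I^\circ)=\operatorname{Cl}(X)$, and this line bundle is the restriction of $\pi^*\Fc$ for a unique reflexive sheaf $\Fc$ of rank one. Both $M$ and $M_\Fc$ are recovered from their restrictions to $D^\circ$, so $M\simeq M_\Fc$. By Lemma~\ref{cm}, $\Fc$ is weakly Ulrich.

The graded module $\operatorname{Hom}_R(M,M_\Fc)$ is free of rank one over $H^0(I,\Oc_I)$, so it has a homogeneous generator. Thus $M\simeq M_\Fc$ as graded modules, up to a shift. Since $\Phi$ and $\Phi_\Fc$ are minimal presentations, they are equivalent. Conversely, every $\Phi_\Fc$ is a determinantal formula by Lemma~\ref{cm}, and we have just seen that its cokernel determines $\Fc$.
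\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
The reflexive sheaves of rank one on $\P^n$ are the $\Oc(\ell)$. Write $d_J=\sum_{j\in J}d_j$, and let $J^c$ be the complement of $J$. The only cohomology groups that can contribute to \eqref{weyman} are
\[
H^0(\Oc(\ell-d_J))=S_{\ell-d_J},\qquad H^n(\Oc(\ell-d_J))=S^*_{\rho-\ell-d_{J^c}}.
\]
So $\Oc(\ell)$ is weakly Ulrich exactly when the first vanishes for $|J|\ge2$ and the second vanishes for $|J^c|\ge2$. This says that $\ell<\mu$ and $\rho-\ell<\mu$. Such an $\ell$ exists if and only if $\rho\le2\mu-2$, which is the inequality in the theorem. Also $\rho-\mu\ge-1$, so every such $\ell$ lies between $0$ and $\rho$.

For these $\ell$, the matrix $\Phi_\ell$ has determinant $\pm\Res$ by \cite[Thm.~3.2]{dd}. It is graded, with the same row and column degrees as $\Phi_{\Oc(\ell)}$, so it is a determinantal formula. By Theorem~\ref{main}, it is equivalent to $\Phi_{\Oc(\ell')}$ for some $\ell'$ in the same range. The two cokernels have $\dim S_\ell$ and $\dim S_{\ell'}$ generators of lowest total degree. Hence $\ell'=\ell$.
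\end{proof}

\section{Applications}

Theorem~\ref{main} reduces the existence of a determinantal formula to a question about cohomology on $X$. We finish with some cases in which this question is easy to answer.

\begin{example}
Suppose that all $d_i$ equal $d\ge2$. By Theorem~\ref{classical}, a formula exists if and only if $(n-3)d\le n-1$. The number of inequivalent formulas is as follows:
\[
\begin{array}{c|cccccc}
(n,d)&(2,d)&(3,d)&(4,2)&(4,3)&(5,2)&\text{all others}\\ \hline
\text{number}&d+2&3&2&1&1&0
\end{array}
\]
So the list of Weyman and Zelevinsky \cite{wz} is complete, and every formula for equal degrees comes from the Tate resolution of \cite{cox}. Khetan \cite{kh1} suggested that exact formulas for sparse resultants should not be expected in general beyond dimension three. The case $(n,d)=(4,4)$ confirms this.

For arbitrary degrees $d_i\ge2$, the inequality of Theorem~\ref{classical} implies $(n-3)\mu\le2(n-1)$. Since $\mu\ge4$, there is no formula when $n\ge6$.
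\end{example}

\begin{example}
Let $X$ be smooth, with Picard group generated by a very ample divisor $H$, and write $K_X=bH$. Suppose that the embedding by $dH$ satisfies (II). If $\Oc(tH)$ is weakly Ulrich, then
\[
H^0(X,(t-2d)H)=0,\qquad H^n(X,(t-(n-1)d)H)=0.
\]
By Serre duality, $b+(n-1)d<t<2d$. So the Chow form can have a determinantal formula only if
\[
(n-3)d\le-b-2.
\]
For $n\ge4$, this fails for all large $d$. For $n=3$, it fails unless $X$ is a Fano variety of index at least two.

The Pl\"ucker embedding of the Grassmannian of $a$-planes in $k^m$ satisfies (II) when $m\ge6$ and $2\le a\le m-2$. Here the inequality reads $a(m-a)\le m+1$, which is false. So none of these Chow forms has a determinantal formula.
\end{example}

\begin{example}
The resultant of forms of a fixed multidegree on a product of projective spaces is the Chow form of a Segre--Veronese variety. This variety satisfies (II) whenever it has dimension $n\ge2$, codimension at least six, and contains no linear space of dimension $n-1$. The line bundles that give determinantal formulas were studied in \cite{de,wz}. Theorem~\ref{main} shows that there are no other formulas.
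\end{example}

\begin{remark}
Here are some comments about the hypotheses.
\begin{enumerate}
\item The assumption $n\ge2$ is needed. For binary forms of degrees at least two and a point $p\in\P^1$, we have $\Res\in(f_0(p),f_1(p))$. This gives a $2\times2$ formula of corank one along $\Sigma$, so it is not any $\Phi_\Fc$.
\item The assumption $d_i\ge2$ is needed. For a ternary form $f$ of degree $d$ and linear forms with coefficient vectors $u,v$, the resultant is $f(u\times v)$. This is a $3\times3$ determinant whose first two rows are $u$ and $v$. Yet no line bundle is weakly Ulrich when $d\ge4$.
\item Linear spaces of dimension $n-1$ must be excluded in (II). Restricting $f_0,\dots,f_n$ to such a space gives an $n\times(n+1)$ matrix, and the Chow form lies in the ideal of its maximal minors. Adding one row gives a formula of corank one along $\Sigma$.
\item The quadrics and the bound $c\ge6$ in (II) enter only through Lemma~\ref{position}. They can be replaced by the conditions that $c\ge3$, that $\deg X\le2^{2^{\lfloor c/2\rfloor}}$, and that every line meeting $X$ in a scheme of length at least three lies in $X$.
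\item Our proof uses characteristic zero and the grading by each $f_i$ separately. We do not know whether Theorem~\ref{classical} holds for matrices that are graded only by total degree.
\end{enumerate}
\end{remark}

Eisenbud and Schreyer \cite{es} showed that for equal degrees, some power of the resultant is always a determinant, using sheaves of higher rank. Theorem~\ref{classical} shows that outside the known range, taking a power cannot be avoided.

\end{document}
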